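\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rmd}{\mathrm{d}}

\title{A short proof of contractivity of unadjusted\\
Hamiltonian Monte Carlo for mean-field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee and Schuh proved that unadjusted Hamiltonian Monte Carlo for weakly
interacting particles in a possibly non-convex confinement is a Wasserstein
contraction, at a rate independent of the number of particles. We give a short
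proof of this theorem for the same coupling and the same metric. An auxiliary
trajectory reduces the problem to a single particle, and one integral equation
covers both the exact and the discretized dynamics. The proof also removes the
restriction on the step size and allows stronger interactions.
\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo (HMC) \cite{DKPR,Neal} is a Markov chain method for
sampling from a measure $\mu(\rmd x)\propto\exp(-U(x))\,\rmd x$. Each step draws
a Gaussian velocity and then follows the Hamiltonian dynamics for a time $T$.
In \emph{unadjusted} HMC the dynamics is approximated by the velocity Verlet
scheme with step size $h$, and no Metropolis correction is made.

If $U$ is strongly convex and $T$ is small, two copies of the chain approach
each other when they use the same velocities \cite{MS,CV}. Bou-Rabee, Eberle
and Zimmer \cite{BEZ} treated non-convex potentials by means of a different
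coupling and a concave distance function. Their rate degenerates as
$n\to\infty$ for the mean-field potential
\begin{equation}\label{eq:U}
U(x)=\sum_{i=1}^n\Big(V(x^i)+\frac{\epsilon}{n}\sum_{j\ne i}W(x^i-x^j)\Big),
\qquad x=(x^1,\dots,x^n)\in\R^{dn}.
\end{equation}
Bou-Rabee and Schuh \cite{BS} obtained a rate independent of $n$ by applying the
coupling and the distance function to each particle separately, following
Eberle's approach to interacting diffusions \cite{Eb}.

The purpose of this paper is to give a simpler proof of their contraction
theorem. We prove a stronger statement, Theorem~\ref{thm:main}, and recover
theirs with its original constants as Corollary~\ref{cor:BS}. Here is a special
case of our result. Suppose that $\nabla V$ and $\nabla W$ have Lipschitz
constants $L$ and $\tilde L$, and that $\nabla V$ is $K$-strongly monotone on
pairs of points at distance at least $R$. Put $M=\exp(1+6R/(5T))$. If
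\[
LT^2\le\frac16,\qquad L^2T^2\le\frac K5,\qquad LRT\le\frac1{30},\qquad
|\epsilon|\tilde L\le\frac{K}{60M},
\]
then for every step size $h$ that divides $T$, and for the exact dynamics
$h=0$, the transition kernel $\pi_h$ satisfies
\[
\W_{\ell^1}(\nu\pi_h^m,\nu'\pi_h^m)\le Me^{-cm}\,\W_{\ell^1}(\nu,\nu'),
\qquad c=\frac{KT^2}{10M}.
\]
Here $\W_{\ell^1}$ is the Kantorovich distance for the metric
$\ell^1(x,y)=\sum_i|x^i-y^i|$.

The proof rests on three observations.

First, the interaction can be removed at the outset. We compare the second copy
with an auxiliary trajectory that has the same initial data but is driven by the
interaction force of the \emph{first} copy. This force cancels in the difference
between the first copy and the auxiliary trajectory, and the comparison costs a
single error term, linear in $\epsilon$. In \cite{BS} the interaction terms are
carried through all the particlewise estimates. A perturbation argument appears
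in \cite[Appendix~B]{BS}, but it changes both copies and requires $V$ to be
quadratic.

Second, the Verlet position is the free position plus a combination of past
forces with nonnegative weights, and these weights have the same total as for
the exact flow. Contraction at large distances then follows from one scalar
product. This replaces the differential system for the squared distance in
\cite{BS}, together with its five discretization remainders.

Third, under free motion the coupling preserves the expected distance. After a
linear function is subtracted from the concave distance function, what remains
is bounded. Hence only the probability of a reflection has to be estimated, and
the Gaussian integrals for its size in \cite{BEZ,BS} are not needed.

\subsection*{Other work and sources of the ideas}
The coupling and the metric used below are those of \cite{BEZ,BS}. The closed
form of the Verlet iterates is well known, see for example \cite{DMS}.
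Preservation of the expected distance by this type of coupling was used for
Euler schemes by Eberle and Majka \cite[Lemma~2.7]{EM}. Weak interactions are
treated as an $\ell^1$-Lipschitz perturbation in \cite{Eb}, and regarding the
mean field as a prescribed force is a familiar device in propagation of chaos
\cite{Sz}. What we contribute is the particular auxiliary trajectory and the
short argument that results from combining it with these facts.

The strategy of \cite{BS} was adapted in \cite{BS2} to nonlinear HMC and its
particle approximation, under a co-coercivity assumption. Chak and Monmarch\'e
\cite{CM} analyse generalized HMC when the Hessian is positive definite outside
a ball. Under their stronger assumptions, both papers avoid a condition of the
form $L^2T^2\lesssim K$, which we keep from \cite{BS}. The rate in \cite{CM}
also has no factor $1/T$ in the exponent. Related results for kinetic Langevin
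samplers, including particle systems, are in \cite{SW}. None of the results of
these papers is used in our proofs.

\subsection*{Outline}
Section~\ref{sec:prelim} describes the algorithm, the model and the coupling,
and Section~\ref{sec:main} contains the main results. Three estimates for the
dynamics are stated in Section~\ref{sec:est}. All lemmas are proved in
Section~\ref{sec:lemmas}, and the main results in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The HMC transition step}
Fix $T>0$, and let $h=0$ or $T/h\in\mathbb N$. For $h=0$, let $q_t(x,v)$ solve
$\ddot q_t=-\nabla U(q_t)$ with $q_0=x$ and $\dot q_0=v$. For $h>0$, define
$q_t(x,v)$ on the grid by the Verlet recursion
\[
q_{t+h}=q_t+hp_t-\tfrac{h^2}{2}\nabla U(q_t),\qquad
p_{t+h}=p_t-\tfrac h2\big(\nabla U(q_t)+\nabla U(q_{t+h})\big),
\]
started from $(q_0,p_0)=(x,v)$. The kernel $\pi_h(x,\cdot)$ is the law of
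$q_T(x,\xi)$, where $\xi\sim\mathcal N(0,I_{dn})$. Throughout, times range over
$[0,T]$ if $h=0$ and over $\{0,h,\dots,T\}$ if $h>0$.

For a path $F$, define
\[
(\I F)_t=\int_0^t(t-s)F_s\,\rmd s\quad(h=0),\qquad
(\I F)_{kh}=h^2\Big(\frac k2F_0+\sum_{j=1}^{k-1}(k-j)F_{jh}\Big)\quad(h>0).
\]
In both cases
\begin{equation}\label{eq:int}
q_t=x+tv-\big(\I\,\nabla U(q)\big)_t .
\end{equation}
For $h=0$ this is Taylor's formula. For $h>0$ the recursion gives
$q_{(k+1)h}-q_{kh}=hv-h^2\big(\frac12\nabla U(q_0)+\sum_{j=1}^k\nabla U(q_{jh})\big)$,
and we sum over $k$. Since $k/2+k(k-1)/2=k^2/2$, in both cases
\begin{equation}\label{eq:weights}
(\I F)_t\ \text{ equals }\ t^2/2\ \text{ times a weighted average of the values }
F_s,\ s\le t.
\end{equation}
The estimates below use only \eqref{eq:int} and \eqref{eq:weights}, so they do
not involve $h$.

\subsection{The mean-field model}
Let $U$ be given by \eqref{eq:U} with $V,W\in\mathcal C^2(\R^d)$. The sign of
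$\epsilon$ can be absorbed into $W$, so we take $\epsilon\ge0$.

\begin{assumption}\label{ass:L}
The constants $L=\sup\|\nabla^2V\|$ and $\tilde L=\sup\|\nabla^2W\|$ are finite.
\end{assumption}

\begin{assumption}\label{ass:K}
For some $K>0$ and $R\ge0$, we have
$(a-b)\cdot(\nabla V(a)-\nabla V(b))\ge K|a-b|^2$ whenever $|a-b|\ge R$.
\end{assumption}

These are the assumptions of the contraction theorem in \cite{BS}, without the
normalization of the minimum of $V$, which we do not need. They imply $K\le L$.
We write $|x|_1=\sum_i|x^i|$, so that $\ell^1(x,y)=|x-y|_1$, and
\[
\nabla_iU(x)=\nabla V(x^i)+B^i(x),\qquad
B^i(x)=\frac\epsilon n\sum_{j\ne i}\big(\nabla W(x^i-x^j)-\nabla W(x^j-x^i)\big).
\]
Summing the bound
$|B^i(x)-B^i(y)|\le\frac{2\epsilon\tilde L}{n}\sum_j(|x^i-y^i|+|x^j-y^j|)$
over $i$ gives
\begin{equation}\label{eq:lip}
|B(x)-B(y)|_1\le4\epsilon\tilde L\,|x-y|_1,\qquad
|\nabla U(x)-\nabla U(y)|_1\le(L+4\epsilon\tilde L)\,|x-y|_1 .
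\end{equation}

\subsection{The particlewise coupling}
We recall the coupling of \cite{BS}. It depends on a radius $\tilde R\ge0$ and on
\[
\gamma=\min\big(1/T,\ 1/(4\tilde R)\big),\qquad\text{with }1/0=\infty .
\]
Given $x,y\in\R^{dn}$, write $x^i-y^i=r^ie^i$ with $r^i\ge0$ and $|e^i|=1$,
taking a fixed unit vector $e^i$ if $r^i=0$. Let $\xi\sim\mathcal N(0,I_{dn})$
and $\mathcal U_1,\dots,\mathcal U_n\sim\mathrm{Unif}[0,1]$ be independent, and
let $\varphi$ be the standard normal density on $\R$. Set $\eta^i=\xi^i$ if
$r^i\ge\tilde R$. If $r^i<\tilde R$, set
\begin{equation}\label{eq:coupling}
\eta^i=\begin{cases}
\xi^i+\gamma r^ie^i&\text{if }\
\mathcal U_i\le\varphi(e^i\cdot\xi^i+\gamma r^i)/\varphi(e^i\cdot\xi^i),\\
\xi^i-2(e^i\cdot\xi^i)e^i&\text{otherwise.}
\end{cases}
\end{equation}
The coupled step is $\mathbf X(x,y)=q_T(x,\xi)$ and $\mathbf Y(x,y)=q_T(y,\eta)$.
In all cases $\xi^i-\eta^i=\omega^ie^i$ for a real random variable $\omega^i$.

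\begin{lemma}\label{lem:coupling}
We have $\eta\sim\mathcal N(0,I_{dn})$, so $(\mathbf X,\mathbf Y)$ couples
$\pi_h(x,\cdot)$ and $\pi_h(y,\cdot)$. For every $i$,
\begin{equation}\label{eq:omega}
r^i+T\omega^i\ge0,\qquad \E[\omega^i]=0,\qquad \E\big[r^i+T(\omega^i)^+\big]\le2r^i .
\end{equation}
If $r^i<\tilde R$, then
$\mathbb P[\omega^i\ne-\gamma r^i]\le\frac25\gamma r^i\le\frac1{10}$.
\end{lemma}

A proof is given in Section~\ref{sec:lemmas}.

\section{Main results}\label{sec:main}

\subsection{Contraction at a dimension-free rate}
For a second radius $R_1\ge0$, define
\[
f(r)=\int_0^r\exp\big(-\min(s,R_1)/T\big)\,\rmd s,\qquad
\rho(x,y)=\sum_{i=1}^nf(|x^i-y^i|),\qquad \theta=\exp(-R_1/T).
\]
The function $f$ is concave and $\theta\le f'\le1$. Hence $\rho$ is a metric and
\begin{equation}\label{eq:equiv}
\theta\,|x-y|_1\le\rho(x,y)\le|x-y|_1 .
\end{equation}

\begin{theorem}[Contractivity of unadjusted HMC]\label{thm:main}
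Let Assumptions~\ref{ass:L} and~\ref{ass:K} hold, and choose any
$\tilde R\ge6R/5$ and $R_1\ge\tilde R+T$. Suppose that
\begin{equation}\label{eq:cond}
LT\le\gamma/6,\qquad L^2T^2\le K/5,\qquad \epsilon\tilde L\le K\theta/60 .
\end{equation}
Then, whenever $h=0$ or $T/h\in\mathbb N$, and for all $x,y\in\R^{dn}$,
\[
\E\big[\rho(\mathbf X(x,y),\mathbf Y(x,y))\big]\le(1-c)\,\rho(x,y),
\qquad c=\tfrac1{10}KT^2\theta .
\]
\end{theorem}

The main theorem of \cite{BS} (Theorem~3.1 in the journal version, Theorem~3 on
arXiv) corresponds to one choice of the two radii.

\begin{corollary}[The theorem of Bou-Rabee and Schuh]\label{cor:BS}
Let Assumptions~\ref{ass:L} and~\ref{ass:K} hold, and take
$\tilde R=8R\sqrt{(L+K)/K}$ and $R_1=\frac54(\tilde R+2T)$. Suppose that $T>0$,
$h_1\ge0$ and $\epsilon\ge0$ satisfy
\begin{gather}
L(T+h_1)^2\le\frac35\min\Big(\frac14,\ \frac{3K}{10L},\
\frac{3}{256\cdot5L\tilde R^2}\Big),\qquad
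h_1\le\frac{KT}{525L+235K},\label{eq:BST}\\
\epsilon\tilde L<\min\Big(\frac K6,\ \frac12\Big(\frac{K(\tilde R+T)}{36\cdot149}\Big)^2
\exp\Big(-\frac{5\tilde R}{T}\Big)\Big).\label{eq:BSeps}
\end{gather}
Then for all $h\in[0,h_1]$ with $h=0$ or $T/h\in\mathbb N$, and all $x,y\in\R^{dn}$,
\[
\E\big[\rho(\mathbf X(x,y),\mathbf Y(x,y))\big]
\le\Big(1-\frac{KT^2}{156}\exp\Big(-\frac{5\tilde R}{4T}\Big)\Big)\rho(x,y).
\]
\end{corollary}

Both statements are proved in Section~\ref{sec:proof-main}.

\begin{remark}
Condition \eqref{eq:BST} forces at least $525L/K$ Verlet steps per transition,
whereas Theorem~\ref{thm:main} allows any number. For the radii of
Corollary~\ref{cor:BS}, the admissible size of $\epsilon\tilde L$ increases from
order $K^2(\tilde R+T)^2\exp(-5\tilde R/T)$ to order $K\exp(-5\tilde R/(4T))$.
The choice $\tilde R=6R/5$, $R_1=\tilde R+T$ removes the factor $\sqrt{(L+K)/K}$
from the exponent and gives the constants stated in the introduction.
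\end{remark}

\subsection{Convergence to the invariant measure}
Let $\W_\rho$ denote the Kantorovich distance for the metric $\rho$.

\begin{corollary}\label{cor:W}
Under the hypotheses of Theorem~\ref{thm:main}, for all probability measures
$\nu,\nu'$ on $\R^{dn}$ and all $m\in\mathbb N$,
\[
\W_\rho(\nu\pi_h^m,\nu'\pi_h^m)\le e^{-cm}\W_\rho(\nu,\nu'),\qquad
\W_{\ell^1}(\nu\pi_h^m,\nu'\pi_h^m)\le\theta^{-1}e^{-cm}\W_{\ell^1}(\nu,\nu').
\]
Moreover, $\pi_h$ has exactly one invariant probability measure $\mu_h$.
\end{corollary}

A proof is given in Section~\ref{sec:proof-W}.

\section{Estimates for the dynamics}\label{sec:est}

In this section the hypotheses of Theorem~\ref{thm:main} are in force and $x,y$
are fixed. We put $\lambda=LT^2$. By \eqref{eq:cond},
\begin{equation}\label{eq:lambda}
\lambda\le\gamma T/6\le1/6,\qquad \lambda L\le K/5,\qquad 4\epsilon\tilde L\le K\le L .
\end{equation}
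Let $x_t=q_t(x,\xi)$ and $y_t=q_t(y,\eta)$. The \emph{auxiliary trajectory}
$\hat y$ has the same initial data as $(y_t)$, but feels the interaction force
$F_s=B(x_s)$ of the first copy:
\begin{equation}\label{eq:aux}
\hat y^i_t=y^i+t\eta^i-\big(\I\,(\nabla V(\hat y^i)+F^i)\big)_t,\qquad i=1,\dots,n .
\end{equation}
For $h>0$ this is an explicit recursion. For $h=0$ it is an ordinary
differential equation with a Lipschitz force and a continuous forcing term. So
$\hat y$ is well defined, and it is continuous in $(\xi,\eta)$.

Set $z_t=x_t-\hat y_t$. When \eqref{eq:aux} is subtracted from \eqref{eq:int},
the force $F$ cancels:
\begin{equation}\label{eq:z}
z^i_t=(r^i+t\omega^i)e^i-(\I\Phi^i)_t,\qquad
\Phi^i_s=\nabla V(x^i_s)-\nabla V(\hat y^i_s).
\end{equation}
The next two lemmas hold for every realization of $(\xi,\eta)$. It therefore
does not matter that $F$ is random and depends on all the particles.

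\subsection{Deviation from free motion}
\begin{lemma}\label{lem:free}
For every $i$, we have
$\max_t|z^i_t-(r^i+t\omega^i)e^i|\le\lambda\big(r^i+T(\omega^i)^+\big)$.
\end{lemma}

\subsection{Contraction at large distances}
\begin{lemma}\label{lem:far}
If $r^i\ge\tilde R$, then $|z^i_T|\le(1-KT^2/5)\,r^i$.
\end{lemma}

\subsection{The cost of the interaction}
\begin{lemma}\label{lem:inter}
We have $\E\,|\hat y_T-y_T|_1\le6\epsilon\tilde LT^2\,|x-y|_1$.
\end{lemma}

\section{Proofs of results from Sections~\ref{sec:prelim} and~\ref{sec:est}}
\label{sec:lemmas}

We omit the index $i$ when only one particle is involved.

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
If $r\ge\tilde R$, then $\eta=\xi$ and $\omega=0$. Let $r<\tilde R$, and put
$u=e\cdot\xi$ and $a=\gamma r\le1/4$. The rule \eqref{eq:coupling} changes only
the component $u$, to $u+a$ or to $-u$, and the choice depends only on $u$ and
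$\mathcal U$. The new component has density
\[
\min\big(\varphi(s-a),\varphi(s)\big)+\big(\varphi(s)-\varphi(s-a)\big)^+=\varphi(s).
\]
So each $\eta^i$ is standard normal, and the $\eta^i$ are independent by
construction. In particular $\E[\omega]=0$.

The first branch of \eqref{eq:coupling} gives $\omega=-a$. The second gives
$\omega=2u$ and requires $\varphi(u+a)<\varphi(u)$, which forces $2u>-a$. Thus
$\omega\ge-\gamma r$, and so $\E[\omega^+]=\E[\omega^-]\le\gamma r$. Since
$\gamma T\le1$, this proves \eqref{eq:omega}. The second branch has probability
\[
\int_{-a/2}^\infty\big(\varphi(s)-\varphi(s+a)\big)\,\rmd s
=\int_{-a/2}^{a/2}\varphi(s)\,\rmd s\le\frac a{\sqrt{2\pi}}\le\frac25a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $D$ be the maximum in question. By \eqref{eq:omega} we have
$0\le r+t\omega\le r+T\omega^+$. Since $|\Phi_s|\le L|z_s|$, \eqref{eq:z} and
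\eqref{eq:weights} give
\[
D\le\frac\lambda2\max_s|z_s|\le\frac\lambda2\big(D+r+T\omega^+\big).
\]
The claim follows because $D$ is finite and $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Here $\omega=0$, so Lemma~\ref{lem:free} gives $|z_s-z_0|\le\lambda r$ for all
$s$. Hence $|z_s|\ge\frac56r\ge R$ and $|z_T+z_0-2z_s|\le3\lambda r$. By
Assumption~\ref{ass:K} and \eqref{eq:lambda},
\[
(z_T+z_0)\cdot\Phi_s\ge|z_s|\big(2K|z_s|-3\lambda Lr\big)
\ge\frac56\Big(\frac53-\frac35\Big)Kr^2=\frac89Kr^2 .
\]
Now \eqref{eq:z} and \eqref{eq:weights} give
\[
|z_T|^2-r^2=(z_T+z_0)\cdot(z_T-z_0)=-(z_T+z_0)\cdot(\I\Phi)_T\le-\frac49KT^2r^2 .
\]
Taking square roots, $|z_T|\le(1-\frac29KT^2)r\le(1-\frac15KT^2)r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inter}]
By \eqref{eq:int} and \eqref{eq:aux}, $y_t-\hat y_t=(\I G)_t$, where
\[
G_s=\big(\nabla U(\hat y_s)-\nabla U(y_s)\big)+\big(B(x_s)-B(\hat y_s)\big).
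\]
Let $\Delta=\max_t|\hat y_t-y_t|_1$ and $Z=\max_t|z_t|_1$. By \eqref{eq:weights},
\eqref{eq:lip} and \eqref{eq:lambda},
\[
\Delta\le\frac{T^2}2\big((L+4\epsilon\tilde L)\Delta+4\epsilon\tilde LZ\big)
\le\frac16\Delta+2\epsilon\tilde LT^2Z .
\]
Lemma~\ref{lem:free} gives $Z\le\frac76\sum_i(r^i+T(\omega^i)^+)$, so
$\E[Z]\le\frac73|x-y|_1$ by \eqref{eq:omega}. Therefore
$\E[\Delta]\le\frac{12}5\cdot\frac73\,\epsilon\tilde LT^2|x-y|_1
\le6\epsilon\tilde LT^2|x-y|_1$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of the contraction theorem}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that for each particle, again omitting its index,
\begin{equation}\label{eq:one}
\E[f(|z_T|)]\le f(r)-\tfrac15KT^2\theta\,r .
\end{equation}

\textbf{Case 1:} $r\ge\tilde R$. Then \eqref{eq:one} follows from
Lemma~\ref{lem:far}, since $f'\ge\theta$.

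\textbf{Case 2:} $r<\tilde R$. Write $f(s)=\theta s+g(s)$. Then
$g'(s)=(\exp(-s/T)-\theta)^+$, so $g$ is concave, nondecreasing, and constant on
$[R_1,\infty)$. By Lemma~\ref{lem:free} and \eqref{eq:omega},
\begin{equation}\label{eq:path}
|z_T|\le r+T\omega+\lambda(r+T\omega^+).
\end{equation}
For the linear part of $f$, take expectations and use \eqref{eq:omega} and
\eqref{eq:lambda}:
\begin{equation}\label{eq:linear}
\E|z_T|-r\le2\lambda r\le\tfrac13\gamma Tr .
\end{equation}
On the event $\{\omega=-\gamma r\}$, \eqref{eq:path} gives
$|z_T|-r\le-\frac56\gamma Tr$, and so $g(|z_T|)-g(r)\le-\frac56\gamma Tr\,g'(r)$
by concavity. On the complement we use the bound
\[
g(|z_T|)-g(r)\le g(R_1)-g(r)\le\int_r^{R_1}\exp(-s/T)\,\rmd s=Tg'(r).
\]
By Lemma~\ref{lem:coupling}, the event has probability at least $\frac9{10}$ and
its complement has probability at most $\frac25\gamma r$. Also
$g'(r)\ge(\exp(1)-1)\theta\ge\frac53\theta$, because $r\le R_1-T$. Thus
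\begin{equation}\label{eq:bounded}
\E[g(|z_T|)]-g(r)\le\Big(-\frac9{10}\cdot\frac56+\frac25\Big)\gamma Tr\,g'(r)
=-\frac7{20}\gamma Tr\,g'(r)\le-\frac7{12}\gamma T\theta\,r .
\end{equation}
Adding $\theta$ times \eqref{eq:linear} to \eqref{eq:bounded} gives
$\E[f(|z_T|)]-f(r)\le-\frac14\gamma T\theta r$. This implies \eqref{eq:one},
since $\gamma T\ge6LT^2\ge6KT^2$.

\medskip
Finally, $f$ is $1$-Lipschitz, so
$\rho(x_T,y_T)\le\sum_if(|z^i_T|)+|\hat y_T-y_T|_1$. By \eqref{eq:one} and
Lemma~\ref{lem:inter},
\[
\E[\rho(x_T,y_T)]\le\rho(x,y)-\big(\tfrac15K\theta-6\epsilon\tilde L\big)T^2\,|x-y|_1
\le(1-c)\,\rho(x,y),
\]
where the last step uses $6\epsilon\tilde L\le K\theta/10$ and \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
The radii satisfy $\tilde R\ge6R/5$ and $R_1\ge\tilde R+T$. The first inequality
in \eqref{eq:BST} yields
\[
LT^2\le\tfrac3{20}\le\tfrac16,\qquad
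LT\tilde R\le\tfrac3{80}\le\tfrac1{24},\qquad
L^2T^2\le\tfrac9{50}K\le\tfrac15K,
\]
which are the first two conditions in \eqref{eq:cond}. Put $b=\tilde R/T$. Since
$\exp(5/2)<13$, we have $\theta\ge\frac1{13}\exp(-5b/4)$. Using $KT^2\le1$ and
$1+b\le\exp(b)$ in \eqref{eq:BSeps}, we get
\[
\epsilon\tilde L\le\frac{K\exp(-3b)}{(36\cdot149)^2}
\le\frac{K\exp(-5b/4)}{60\cdot13}\le\frac{K\theta}{60}.
\]
So Theorem~\ref{thm:main} applies, with
$c\ge\frac1{130}KT^2\exp(-5b/4)\ge\frac1{156}KT^2\exp(-5b/4)$.
\end{proof}

\subsection{Proof of the Wasserstein bounds}\label{sec:proof-W}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
Draw $(x,y)$ from any coupling of $\nu$ and $\nu'$ and apply the coupled step.
Theorem~\ref{thm:main} gives $\W_\rho(\nu\pi_h,\nu'\pi_h)\le(1-c)\W_\rho(\nu,\nu')$.
Iterating and using \eqref{eq:equiv} proves both bounds.

The probability measures with a finite first moment form a complete metric space
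under $\W_\rho$, because $\rho$ is equivalent to the Euclidean metric
\cite[Theorem~6.18]{Vi}. The kernel $\pi_h$ maps this space to itself, since
$q_T$ is a Lipschitz function of $(x,v)$. Banach's fixed point theorem gives an
invariant measure $\mu_h$, and $\delta_x\pi_h^m\to\mu_h$ weakly for every $x$. By
dominated convergence, $\nu\pi_h^m\to\mu_h$ weakly for every probability measure
$\nu$. Hence there is no other invariant probability measure.
\end{proof}

\end{document}
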